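\documentclass[10pt,leqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\T}{{\tt Tr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\vphi}{\varphi}
\newcommand{\corn}[1]{\ulcorner#1\urcorner}
\newcommand{\ud}[1]{\mathbin{\oalign{$#1$\cr\hfil.\hfil}}}
\newcommand{\lnat}{\mathcal L_{\mathbb N}}
\newcommand{\A}{\mathcal A}
\newcommand{\Sent}{{\tt Sent}}
\newcommand{\Ct}{{\tt Cterm}}
\newcommand{\val}{{\tt val}}
\newcommand{\hype}{\mathbf{HYPE}}
\newcommand{\bh}{\mathbf{BH}}
\newcommand{\bha}{\mathbf{BHA}}
\newcommand{\pa}{\mathbf{PA}}
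\newcommand{\kf}{\mathbf{KF}}
\newcommand{\pkf}{\mathbf{PKF}}
\newcommand{\kfl}{\mathbf{KFL}}
\newcommand{\nkf}{\mathbf{NKF}}
\newcommand{\lkf}{\mathbf{LKF}}
\newcommand{\Hh}{\mathbf{H}}
\newcommand{\ID}{\mathbf{ID}}
\newcommand{\IDh}{\widehat{\mathbf{ID}}}
\newenvironment{enumeratei}{\begin{enumerate}[label={\textup{(\roman*)}}]\setlength{\itemsep}{.5ex}}{\end{enumerate}}

\title[Transparent truth with impredicative strength]{Transparent truth with impredicative strength.\\ A proof-theoretic analysis of the unrestricted T-schema over basic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nonclassical theories of transparent truth are often criticized for proving less mathematics than their classical counterparts. Fischer, Nicolai and Dopico recovered the strength of the classical theory $\kf$ by adding a conditional, but had to withhold the truth axioms from sentences containing it. We show that the restriction can be removed. Over First-Degree Entailment with the conditional of Visser's basic logic, arithmetic with unrestricted compositional truth has a standard model, proves every instance of the T-schema, and has exactly the arithmetical theorems of $\kf$. One further propositional axiom raises the strength to exactly that of $\mathbf{ATR}_0$, and allowing induction in reasoning from hypotheses takes it beyond $\Gamma_0$. With a groundedness rule, these last two theories have exactly the arithmetical theorems of $\Pi^1_1\text{-}\mathbf{CA}_0$ and $\ID_{<\omega^\omega}$. The corresponding classical theory reaches only $\ID_1$.
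\end{abstract}

\maketitle

\section{Introduction}

A truth predicate is \emph{transparent} if $A$ and $\T\corn{A}$ can be exchanged in every context. Transparency requires a nonclassical logic, and the most precise objection to it is that mathematics is lost in the change. The worry goes back to Feferman \cite{fef84}, and it has been made exact for Kripke's fixed-point semantics \cite{kri75}. The classical axiomatization $\kf$ has the ordinal $\vphi_{\varepsilon_0}0$ \cite{fef91,can89}. Its transparent counterpart $\pkf$ has only $\vphi_\omega0$, because it lacks transfinite induction up to $\omega^\omega$ for formulas containing $\T$ \cite{haho06,hani18}.

The gap can be narrowed or closed by postulating transfinite induction \cite{nic18} or reflection principles \cite{fihoni17}, or by adding a primitive predicate of classicality with axioms of its own \cite{fie22}. Fischer, Nicolai and Dopico \cite{fnd23} closed it by logical means (see also \cite{fis22}). They added the conditional of Leitgeb's logic $\hype$ \cite{lei19}, used it to carry out Gentzen's well-ordering proof, and obtained a theory $\kfl$ as strong as $\kf$. But this conditional is subject to Curry's paradox, so $\kfl$ is transparent only for sentences in which it does not occur. Conditionals that tolerate the unrestricted T-schema are well known \cite{bra06,fie08,bac13,flo17,mid20}. Work on them has concentrated on consistency and on models, and we know of no ordinal analysis of the resulting theories. This leaves the question whether a single conditional can both sustain unrestricted transparency and supply classical strength.

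We show that it can, and that transparent truth can in fact be much stronger than its classical counterpart. Our logic $\bh$ results from $\hype$ by weakening its intuitionistic conditional to that of Visser's basic logic \cite{vis81}, with modus ponens kept as a rule. The theory $\nkf$ consists of arithmetic over $\bh$, with full induction and with compositional axioms for \emph{all} sentences. The theory $\lkf$ adds a propositional linearity axiom, which is a classical tautology. A superscript $h$ indicates that the rules, induction included, may be applied under hypotheses, as they are in $\pkf$. A subscript $\mu$ indicates a rule saying that only grounded sentences are true, modelled on Burgess's minimality schema \cite{bur14}.

\begin{theorem}\label{thm:main}
Each of the following theories has a standard model, proves $\T\corn A\lra A$ for every sentence $A$ of its language, and has a transparent truth predicate. Each has exactly the arithmetical theorems of the classical systems listed next to it.
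\[
\begin{array}{lll}
\text{theory}\qquad & \text{classical systems}\qquad\qquad & \text{ordinal}\\ \hline
\nkf & \kf & \vphi_{\varepsilon_0}0\rule{0pt}{2.6ex}\\
\lkf & \IDh_{<\omega},\ \mathbf{ATR}_0 & \Gamma_0\\
\lkf^h & \IDh_{<\omega^\omega} & \vphi1\omega0\\
\lkf_\mu & \ID_{<\omega},\ \Pi^1_1\text{-}\mathbf{CA}_0 & \psi_0(\Omega_\omega)\\
\lkf^h_\mu & \ID_{<\omega^\omega} & \psi_0(\Omega_{\omega^\omega})
\end{array}
\]
\end{theorem}

\noindent For comparison, $\kf$ needs a schematic substitution rule to reach $\Gamma_0$ \cite{fef91}, and $\kf$ with Burgess's schema has the strength of $\ID_1$ \cite{bur14}.\footnote{Minimality principles for classical disquotational truth are studied in \cite{brle26}.} None of our theories has a nonarithmetical primitive other than $\T$, and none postulates a reflection principle or the well-foundedness of a notation system.

The proof rests on three ideas. First, Gentzen's argument never has to detach a conditional under a hypothesis: it suffices to compose conditionals (Theorem \ref{thm:ti}). Second, a conditional can be read as an ordinal bound on how much later its consequent is verified than its antecedent. This gives the upper bound for $\nkf$ (Proposition \ref{prop:ub}). Third, Curry's argument proves L\"ob's principle, which stratifies the theory into levels. Given linearity, truth at each level behaves classically when viewed from higher levels. A single transparent predicate therefore contains a whole hierarchy of classical fixed points (Propositions \ref{prop:int} and \ref{prop:intmu}).

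\section{Basic HYPE}

\subsection{The system $\bh$}
All our languages extend the language $\lnat$ of arithmetic, which has symbols for finitely many primitive recursive functions, enough to code syntax and ordinals. The logical symbols are $\neg,\wedge,\forall,\ra,=$. We set
\[
A\vee B:=\neg(\neg A\wedge\neg B),\qquad \exists xA:=\neg\forall x\neg A,\qquad A\supset B:=\neg A\vee B,
\]
and write $\lra$ and $\equiv$ for the biconditionals formed from $\ra$ and $\supset$. Further, $\bot$ is $0=1$, $\top$ is $\neg\bot$, and
\[ \Box A:=\top\ra A. \]
A formula is \emph{arithmetical} if it contains neither $\ra$ nor any predicate other than $=$.

The axioms of $\bh$ are the following. In the quantifier axioms, $x$ is not free in $C$.
\begin{align*}
\tag{A1}& A\ra A,\qquad \bot\ra A,\qquad A\ra(B\ra A)\\
\tag{A2}& (A\ra B)\wedge(B\ra C)\ra(A\ra C)\\
\tag{A3}& A\wedge B\ra A,\qquad A\wedge B\ra B,\qquad (C\ra A)\wedge(C\ra B)\ra(C\ra A\wedge B)\\
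\tag{A4}& A\ra A\vee B,\qquad B\ra A\vee B,\qquad (A\ra C)\wedge(B\ra C)\ra(A\vee B\ra C)\\
\tag{A5}& \forall xA\ra A(t),\qquad \forall x(C\ra A)\ra(C\ra\forall xA)\\
\tag{A6}& A(t)\ra\exists xA,\qquad \forall x(A\ra C)\ra(\exists xA\ra C)\\
\tag{A7}& A\wedge(B\vee C)\ra(A\wedge B)\vee(A\wedge C)\\
\tag{A8}& \forall x(C\vee A)\ra C\vee\forall xA,\qquad C\wedge\exists xA\ra\exists x(C\wedge A)\\
\tag{A9}& A\ra\neg\neg A,\qquad\neg\neg A\ra A\\
\tag{A10}& t=t,\qquad s=t\wedge A(s)\ra A(t)
\end{align*}
The rules are modus ponens, adjunction, generalization and contraposition:
\[
\frac{A\qquad A\ra B}{B}\qquad\quad\frac{A\qquad B}{A\wedge B}\qquad\quad\frac{A}{\forall xA}\qquad\quad\frac{A\ra B}{\neg B\ra\neg A}
\]
Adding the schema $A\wedge(A\ra B)\ra B$ to $\bh$ gives $\hype$ with identity. The positive axioms are those of basic logic with constant domains. With modus ponens they yield the logic $\mathbf{TJK}^+$, which Bacon proposed for naive truth; see \cite{bac13,mid20}.

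\subsection{Sequents}
Given a theory over $\bh$, we write $\Gamma\Ra\Delta$ to say that it proves $\bigwedge\Gamma\ra\bigvee\Delta$. The empty conjunction is $\top$ and the empty disjunction is $\bot$. We will often use the next lemma without mention.

\begin{lemma}\label{lem:seq}
In every theory over $\bh$:
\begin{enumeratei}
\item $A$ is provable iff\/ $\Ra A$. The relation $\Ra$ is closed under the classical structural rules, including cut; under the classical sequent rules for $\wedge,\vee,\forall,\exists$; under substitution of terms; and under the passage from $\Gamma\Ra\Delta$ to $\neg\Delta\Ra\neg\Gamma$.
\item If\/ $\Gamma,A\Ra B$, then $\Gamma\Ra A\ra B$.
\item If $A_1,\dots,A_n\Ra B$, then $C\ra A_1,\dots,C\ra A_n\Ra C\ra B$.
\item If $A\lra B$ is provable, so is $C(A)\lra C(B)$, for every context $C$.
\item $\Ra s=t,\neg s=t$ and $s=t,\neg s=t\Ra{}$.
\end{enumeratei}
\end{lemma}

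\begin{proof}
(i) Provable conditionals compose by (A2). By (A1), (A3), (A4) and (A7), formulas modulo provable equivalence form a distributive lattice with least element $\bot$. By (A9) and contraposition, $\neg$ is an order-reversing involution of it, so $\top$ is the greatest element and is provable. The first claim then follows from (A1) and modus ponens. The quantifier rules follow from (A5) and (A6), with (A8) taking care of side formulas.

(ii) Let $G=\bigwedge\Gamma$. By (A1) and (A3), $G\Ra A\ra G\wedge A$. Since $G\wedge A\ra B$ is provable, (A2) applies. Claim (iii) follows from (A3) and (A2), and (iv) by induction on $C$.

For (v) we argue as in \cite{fnd23}. By (A10), $s=t,\neg s=t\Ra\neg t=t$, and contraposing $\Ra t=t$ gives $\neg t=t\Ra{}$. This proves the second sequent, and the first follows by contraposition.
\end{proof}

What is missing from $\hype$ is thus the left rule for $\ra$. In general we do not have $A,A\ra B\Ra B$.

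\section{Arithmetic in $\bh$}

The theory $\bha$, in any expansion of $\lnat$, extends $\bh$ by the basic axioms of $\pa$ and the defining equations of the function symbols, all written without $\ra$, and by induction for all formulas:
\[
\tag{IND}\forall x(A(x)\ra A(x+1))\ra(A(0)\ra\forall xA(x)).
\]
This is also the form of induction used in \cite{mid20}. Applying it to $\bigwedge\Gamma\wedge(A(x)\vee\bigvee\Delta)$ shows that $\Ra$ is closed under the rule
\begin{equation}\label{eq:indr}
\frac{\Gamma,A(x)\Ra A(x+1),\Delta}{\Gamma,A(0)\Ra A(t),\Delta}\qquad(x\text{ not free in }\Gamma,\Delta).
\end{equation}

\subsection{Recapture}
We need to recover classical reasoning not only outright, but also modulo a sentence $D$. Let $\mathcal L$ be a $\ra$-free expansion of $\lnat$ by predicate symbols. Suppose that to each new predicate $P$ we have assigned formulas $P^+,P^-$ such that, in a given extension of $\bha$,
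\begin{equation}\label{eq:compl}
\Ra P^+(\vec x),P^-(\vec x),D\qquad\text{and}\qquad P^+(\vec x),P^-(\vec x)\Ra D.
\end{equation}
We extend the assignment to all formulas of $\mathcal L$:
\begin{align*}
(s=t)^+&:= s=t & (\neg A)^+&:=A^- & (A\wedge B)^+&:=A^+\wedge B^+ & (\forall xA)^+&:=\forall xA^+\\
(s=t)^-&:= \neg s=t & (\neg A)^-&:=A^+ & (A\wedge B)^-&:=A^-\vee B^- & (\forall xA)^-&:=\exists xA^-
\end{align*}
For arithmetical $A$, the formulas $A^+$ and $A^-$ are provably equivalent to $A$ and $\neg A$.

\begin{lemma}\label{lem:rec}\hfill
\begin{enumeratei}
\item $\Ra A^+,A^-,D$ and $A^+,A^-\Ra D$, for every $A$ in $\mathcal L$.
\item If classical $\pa$, with induction for all of $\mathcal L$, derives the sequent $\Gamma\vdash\Delta$, then $\Gamma^+\Ra\Delta^+,D$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Claim (i) is proved by induction on $A$, using only the sequent rules of Lemma \ref{lem:seq}(i). For instance, from $\Ra A^+,A^-,D$ we get $\Ra A^+,\exists xA^-,D$ and then $\Ra\forall xA^+,\exists xA^-,D$. For (ii), use induction on a classical sequent derivation in which induction is a rule. The rules for $\neg$ are simulated by (i) and cut, and the remaining rules by Lemma \ref{lem:seq}(i) and \eqref{eq:indr}. The identity axioms translate to instances of (A10).
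\end{proof}

Taking $D=\bot$ and no new predicates, we see that $\bha$ proves all theorems of $\pa$, and that we may argue by cases on arithmetical formulas.

\subsection{Ordinals and the classical systems}\label{sec:class}
We fix a standard primitive recursive ordering $\prec$ of $\mathbb N$ of type $\varepsilon_0$, and identify ordinals with their notations. An \emph{operator form} $\A(X,Q,\xi,x)$ is built by $\wedge,\vee,\forall,\exists$ from equations, negated equations, and formulas $X(t)$, $Q(s,t)$, $\neg Q(s,t)$. Its free variables are among $\xi,x$, and $\xi$ is never bound in it.

\begin{definition}
Let $\alpha<\varepsilon_0$. The classical theory $\IDh_\alpha$ extends $\pa$, with full induction, by a binary predicate $P$ for each operator form $\A$, with the axiom
\begin{equation}\label{eq:fix}
\forall\xi\forall x\big(\xi\prec\alpha\supset(P(\xi,x)\equiv\A(P_\xi,P_{\prec\xi},\xi,x))\big).
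\end{equation}
Here $P_\xi(t)$ is $P(\xi,t)$ and $P_{\prec\xi}(s,t)$ is $s\prec\xi\wedge P(s,t)$. The theory $\ID_\alpha$ has in addition, for every formula $B$ of its language, the universal closure of
\begin{equation}\label{eq:least}
\xi\prec\alpha\wedge\forall x(\A(B,P_{\prec\xi},\xi,x)\supset B(x))\supset\forall x(P(\xi,x)\supset B(x)).
\end{equation}
The theory $\Hh_\alpha$ is $\IDh_\alpha$ restricted to operator forms in which $X$ does not occur. A subscript ${<}\lambda$ denotes the union over all $\alpha<\lambda$.
\end{definition}

By Gentzen's theorem, all these theories prove transfinite induction up to each ordinal below $\varepsilon_0$ for their whole language. We use the following known facts.
\begin{itemize}
\item $\Hh_{<\varepsilon_0}$ is the first-order form of arithmetical comprehension iterated fewer than $\varepsilon_0$ times. It has the same arithmetical theorems as $\kf$, and its ordinal is $\vphi_{\varepsilon_0}0$ \cite{fef91,can89}.
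\item $\IDh_{<\omega}$ has the same arithmetical theorems as $\mathbf{ATR}_0$ \cite{avi96}, and its ordinal is $\Gamma_0$ \cite{fef82}. The ordinal of $\IDh_{<\omega^\omega}$ is the ternary Veblen ordinal $\vphi1\omega0>\Gamma_0$ \cite{jkss99}.
\item $\ID_{<\omega}$ has the same arithmetical theorems as $\Pi^1_1\text{-}\mathbf{CA}_0$. The ordinals of $\ID_{<\omega}$ and $\ID_{<\omega^\omega}$ are, in Buchholz's notation, $\psi_0(\Omega_\omega)$ and $\psi_0(\Omega_{\omega^\omega})$ \cite{bfps81}.
\end{itemize}

\subsection{Transfinite induction for arbitrary formulas}
Let $A^*(\xi):=\forall\eta(\eta\prec\xi\supset A(\eta))$. Call $A$ \emph{progressive} if $A^*(\xi)\Ra A(\xi)$. Gentzen's jump of $A$ is
\[
J(\theta):=\forall\xi\big(A^*(\xi)\ra A^*(\xi+\omega^\theta)\big).
\]
The usual proof that $J$ is progressive, which is followed in \cite{fnd23}, applies the hypothesis $J(\delta)$ repeatedly by modus ponens. We compose its instances instead.

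\begin{lemma}\label{lem:jump}
In any extension of $\bha$, if $A$ is progressive, then so is $J$.
\end{lemma}

\begin{proof}
Since $A$ is progressive, $A^*(\xi)\Ra A^*(\xi+1)$. So $J(0)$ is provable, and it remains to show $J^*(\theta),0\prec\theta\Ra J(\theta)$. We first claim that
\begin{equation}\label{eq:iter}
J(\delta)\Ra A^*(\xi)\ra A^*(\xi+\omega^\delta\cdot n).
\end{equation}
We use \eqref{eq:indr} on the variable $n$. The case $n=0$ is (A1). The step follows by (A2) from the instance
\[
J(\delta)\Ra A^*(\xi+\omega^\delta\cdot n)\ra A^*(\xi+\omega^\delta\cdot(n+1)).
\]
By Lemma \ref{lem:seq}(ii) we also have $\eta\prec\xi+\omega^\delta\cdot n\Ra A^*(\xi+\omega^\delta\cdot n)\ra A(\eta)$. With \eqref{eq:iter} and (A2), this gives
\[
J^*(\theta),\ \delta\prec\theta,\ \eta\prec\xi+\omega^\delta\cdot n\Ra A^*(\xi)\ra A(\eta).
\]
If $0\prec\theta$ and $\eta\prec\xi+\omega^\theta$, then such $\delta$ and $n$ exist, provably in $\pa$. Arguing by cases on $\eta\prec\xi+\omega^\theta$, and using (A1) in the negative case, we obtain
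\[
J^*(\theta),\ 0\prec\theta\Ra A^*(\xi)\ra(\eta\prec\xi+\omega^\theta\supset A(\eta)).
\]
Now generalize on $\eta$, apply (A5), and generalize on $\xi$.
\end{proof}

\begin{theorem}\label{thm:ti}
In any extension of $\bha$, if $A$ is progressive and $\alpha<\varepsilon_0$, then $A^*(\alpha)$ is provable.
\end{theorem}

\begin{proof}
The claim is trivial for $\alpha=0$ and passes to smaller ordinals. Suppose it holds for $\alpha$ and all progressive formulas. By Lemma \ref{lem:jump}, $J^*(\alpha)$ and then $J(\alpha)$ are provable. Hence so is $A^*(0)\ra A^*(\omega^\alpha)$, and modus ponens yields $A^*(\omega^\alpha)$.
\end{proof}

\section{The Theory of Truth $\nkf$}

From now on the nonclassical language is $\lnat$ with $\ra$ and a unary predicate $\T$. The formula $\Sent(x)$ says that $x$ codes a sentence of this \emph{whole} language. We identify expressions with their codes and use the usual dot notation \cite{hal14}. In particular, $x(\dot y/v)$ results from $x$ by substituting the numeral of $y$ for the variable $v$.

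\begin{definition}
The naive Kripke--Feferman theory $\nkf$ extends $\bha$ by:
\begin{align*}
\tag{T1} \Ct(s)\wedge\Ct(t)&\supset\big(\T(s\ud{=}t)\lra\val(s)=\val(t)\big)\\
\tag{T2} \Ct(t)\wedge\val(t)=x&\supset\big(\T(\ud{\T}t)\lra\T x\big)\\
\tag{T3} \Sent(x)&\supset\big(\T(\ud{\neg}x)\lra\neg\T x\big)\\
\tag{T4} \Sent(x)\wedge\Sent(y)&\supset\big(\T(x\ud{\wedge}y)\lra\T x\wedge\T y\big)\\
\tag{T5} \Sent(\ud{\forall}vx)&\supset\big(\T(\ud{\forall}vx)\lra\forall y\,\T x(\dot y/v)\big)\\
\tag{T6} \Sent(x)\wedge\Sent(y)&\supset\big(\T(x\ud{\ra}y)\lra(\T x\ra\T y)\big)\\
\tag{T7} \neg\Sent(x)&\supset\big(\T x\lra\bot\big)
\end{align*}
\end{definition}

\begin{lemma}\label{lem:truth}
The following hold in $\nkf$ and its extensions.
\begin{enumeratei}
\item $\T\corn{A(\dot{\vec x})}\lra A(\vec x)$ is provable for every formula $A$. Hence $\T$ is transparent.
\item Let $A(R,\vec x)$ be a formula in which a new predicate letter $R$ may occur anywhere. There is a term $f(\vec x)$ such that, for $F(\vec x):=\T f(\vec x)$, both $f(\vec x)=\corn{A(F,\dot{\vec x})}$ and $F(\vec x)\lra A(F,\vec x)$ are provable.
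\item \textup{(L\"ob's principle)} $\Box A\ra A\Ra\Box A$, for every formula $A$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(i) is proved by induction on $A$. At each step the arithmetical antecedent of the relevant axiom is provable, so its biconditional is provable, and Lemma \ref{lem:seq}(iv) applies. Transparency also follows from Lemma \ref{lem:seq}(iv). The term in (ii) is given by the usual diagonal construction, and the equivalence follows from (i).

For (iii), use (ii) to find $K$ with $K\lra(K\ra A)$. Then $K\Ra\top\ra K$ and $K\Ra K\ra A$, so $K\Ra\Box A$ by (A2). That is, $K\ra\Box A$ is provable. By (A2) again, $\Box A\ra A\Ra K\ra A$. Finally $K\ra A\Ra K$ and $K\Ra\Box A$.
\end{proof}

That the paradoxes turn into L\"ob's principle over basic logic was observed by Ruitenburg for naive set theory \cite{rui93}.

\subsection{Semantics}\label{sec:sem}
The model is a version of Brady's construction \cite{bra06}; compare \cite{flo17,mid20}. For the upper bounds we need to carry it out with fixed points that need not be least.

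For sets of numbers $X$ and $Z$, let $\Phi_Z(X)$ consist of the following sentences:
\begin{itemize}
\item the true equations and the true negated equations;
\item $\T t$, if $\val(t)$ is a sentence in $X$;
\item $\neg\T t$, if $\val(t)$ is not a sentence, or is a sentence whose negation is in $X$;
\item $\neg\neg A$, if $A\in X$;
\item $A\wedge B$, if $A,B\in X$; and $\neg(A\wedge B)$, if $\neg A\in X$ or $\neg B\in X$;
\item $\forall xA$, if $A(\bar n)\in X$ for all $n$; and $\neg\forall xA$, if $\neg A(\bar n)\in X$ for some $n$;
\item the conditionals in $Z$.
\end{itemize}
No negated conditional belongs to $\Phi_Z(X)$. We write $\Phi$ for $\Phi_{\mathbb N}$.

\begin{definition}
Given a sequence $(X_\alpha)_{\alpha<\lambda}$ of sets of sentences, write $A\le_\alpha B$ if $A\in X_\alpha$ implies $B\in X_\alpha$, and $\neg B\in X_\alpha$ implies $\neg A\in X_\alpha$. Let
\[ Z_\alpha:=\{A\ra B\mid A\le_\beta B\text{ for all }\beta<\alpha\}. \]
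The sequence is a \emph{tower} if $X_\alpha=\Phi_{Z_\alpha}(X_\alpha)$ for all $\alpha$, if $X_\alpha\subseteq X_\beta$ whenever $\beta<\alpha$, and if $X_0$ contains no sentence together with its negation. It is \emph{minimal} if each $X_\alpha$ is the least set closed under $\Phi_{Z_\alpha}$.
\end{definition}

\begin{lemma}\label{lem:tower}
There are minimal towers of every length. For $\lambda<\varepsilon_0$, the theory $\IDh_{1+\lambda}$ defines a tower of length $\lambda$, and $\ID_{1+\lambda}$ defines one that is minimal with respect to all definable sets.
\end{lemma}

\begin{proof}
Let $Y$ be a fixed point of $\Phi$, and let $W:=\{A\in Y\mid\neg A\notin Y\}$. Then $W$ contains no sentence together with its negation. Moreover $\Phi(W)\subseteq W$. Indeed $\Phi(W)\subseteq Y$, and inspection of the clauses shows that $\neg C\notin Y$ for $C\in\Phi(W)$. For example, let $C$ be $\neg(A\wedge B)$ with $\neg A\in W$. Then $\neg\neg A\notin Y$, so $A\notin Y$, so $A\wedge B\notin Y$, so $\neg C\notin Y$.

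Now let $X_\alpha$ be a fixed point of the positive operator
\[
X\mapsto\Phi_{Z_\alpha}(X)\cap W\cap\bigcap_{\beta<\alpha}X_\beta .
\]
We have $\Phi_{Z_\alpha}(X_\alpha)\subseteq\Phi(W)\subseteq W$. By induction on $\alpha$, we also have $\Phi_{Z_\alpha}(X_\alpha)\subseteq\Phi_{Z_\beta}(X_\beta)=X_\beta$ for $\beta<\alpha$, and therefore $X_\alpha=\Phi_{Z_\alpha}(X_\alpha)$. So we have a tower. A set closed under $\Phi_{Z_\alpha}$ is closed under the displayed operator, so the tower is minimal if least fixed points are chosen. The construction is given by a single operator form, with $Y$ at level $0$ and $X_\alpha$ at level $1+\alpha$.
\end{proof}

A formula is \emph{$\alpha$-valid} in a tower if all its closed numerical instances are in $X_\alpha$.

\begin{lemma}\label{lem:sound}
In any tower, the axioms of $\nkf$ are $\alpha$-valid for all $\alpha$. Adjunction, generalization and contraposition preserve $\alpha$-validity. If $A$ and $A\ra B$ are $(\alpha+1)$-valid, then $B$ is $\alpha$-valid. Each instance of these claims is provable in the theories of Lemma \ref{lem:tower}.
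\end{lemma}

\begin{proof}
By induction on formulas, membership in the sets $X_\alpha$ is unaffected by exchanging closed terms of equal value, and an instance of an arithmetical formula is in $X_\alpha$ iff it is true. This settles the arithmetical axioms. Together with the clauses for $\neg,\wedge,\forall$, it also gives $A\le_\beta B$ for each logical axiom $A\ra B$ that displays no further occurrence of $\ra$.

The other logical axioms, and (IND), have a conditional as their consequent. Its negation is not in $X_\beta$, so we need only check that the consequent is in $X_\beta$ if the antecedent is. For $A\ra(B\ra A)$, if $A\in X_\beta$ and $\gamma<\beta$, then $A\in X_\gamma$ and $\neg A\notin X_\gamma$, whence $B\le_\gamma A$. The remaining logical axioms hold because $\le_\gamma$ is transitive, $\wedge$ and $\forall$ are infima for it, and $\vee$ and $\exists$ are suprema. For (IND), transitivity and induction on $n$ give $A(0)\le_\gamma A(\bar n)$ for all $n$, and so $A(0)\le_\gamma\forall xA$.

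Write $A\approx B$ if $A\le_\beta B$ and $B\le_\beta A$ for all $\beta$. This relation is a congruence for $\neg,\wedge,\forall,\ra$. We have $\T t\approx A$ if $\val(t)$ is the sentence $A$, and $\T t\approx\bot$ if $\val(t)$ is not a sentence. Hence, whenever the antecedent of a truth axiom is true, the two sides of its biconditional are related by $\approx$. The claims about the rules are immediate from the definitions.
\end{proof}

A minimal tower of length $\omega_1$ is a decreasing sequence of countable sets, so it has a final value $X_\infty$. This is our \emph{standard model}. It is consistent and closed under modus ponens and the $\omega$-rule. It contains an instance of each of its existential members, and its arithmetical members are the true ones. Finally, $\T t\in X_\infty$ iff $\val(t)\in X_\infty$.

\begin{corollary}\label{cor:model}
Every sentence provable in $\nkf$ belongs to $X_\infty$.
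\end{corollary}

\subsection{Proof Theory: Lower Bound}

\begin{proposition}\label{prop:lb}
$\nkf$ proves every arithmetical theorem of\/ $\Hh_{<\varepsilon_0}$.
\end{proposition}

\begin{proof}
Fix $\alpha<\varepsilon_0$. Given an operator form $\A(Q,\xi,x)$ without $X$, Lemma \ref{lem:truth}(ii) provides $F$ with
\begin{equation}\label{eq:hier}
F(\xi,x)\lra\xi\prec\alpha\wedge\A(F_{\prec\xi},\xi,x).
\end{equation}
Let $B(\xi):=\forall x(F(\xi,x)\vee\neg F(\xi,x))$. Arguing by cases on $\eta\prec\xi$, we have $B^*(\xi)\Ra F_{\prec\xi}(\eta,y),\neg F_{\prec\xi}(\eta,y)$. The induction of Lemma \ref{lem:rec}(i), with $B^*(\xi)$ as a side formula, extends this to
\[ B^*(\xi)\Ra\A(F_{\prec\xi},\xi,x),\ \neg\A(F_{\prec\xi},\xi,x). \]
So $B$ is progressive by \eqref{eq:hier}, and Theorem \ref{thm:ti} yields $B^*(\alpha)$. Since also $\neg\,\xi\prec\alpha\Ra\neg F(\xi,x)$, we get $\Ra F,\neg F$, and by contraposition $F,\neg F\Ra{}$.

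Thus \eqref{eq:compl} holds with $P^+:=F$, $P^-:=\neg F$ and $D:=\bot$. The translation of \eqref{eq:fix} follows from \eqref{eq:hier} and Lemma \ref{lem:rec}(i). Now apply Lemma \ref{lem:rec}(ii).
\end{proof}

\subsection{Proof Theory: Upper Bound}
Finite towers give only the upper bound $\Gamma_0$. To improve on it we replace each fixed point by a bounded sequence of approximations, in the spirit of Cantini's asymmetric interpretation of $\kf$ \cite{can89}. A conditional will now bound the delay between the verification of its antecedent and that of its consequent.

Fix $N\ge1$. Let $\omega_0(\alpha):=\alpha$ and $\omega_{m+1}(\alpha):=\omega^{\omega_m(\alpha)}$, and put $\Lambda_k:=\omega_{N-k}(\omega)$ for $k\le N$. Each $\Lambda_k$ is closed under addition, $\omega_{k-j}$ maps $\Lambda_k$ into $\Lambda_j$ for $j<k$, and
\begin{equation}\label{eq:ord}
\omega_m(\gamma)\cdot\omega\le\omega_m(\gamma+1)\qquad(m\ge1).
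\end{equation}

\begin{definition}
We define sets of sentences $X_k^\alpha$, for $k\le N$ and $\alpha<\Lambda_k$, by recursion on $k$, then on $\alpha$, and then on the number of logical symbols. The clauses for $\T t$ and $\neg\T t$ are those of $\Phi$, with $\bigcup_{\beta<\alpha}X_k^\beta$ in place of $X$. The clause for conditionals is
\[
A\ra B\in X_k^\alpha\quad\text{iff}\quad A\le_j^{\omega_{k-j}(\alpha)}B\ \text{ for all }j<k,
\]
where $A\le_j^\delta B$ means that, for all $\gamma<\Lambda_j$,
\[
A\in X_j^\gamma\text{ implies }B\in X_j^{\gamma+\delta},\qquad\text{and}\qquad\neg B\in X_j^\gamma\text{ implies }\neg A\in X_j^{\gamma+\delta}.
\]
All other clauses are those of $\Phi$, with $X_k^\alpha$ itself in place of $X$.
\end{definition}

This is an arithmetical recursion of length at most $\omega\cdot\Lambda_0\cdot(N+1)<\varepsilon_0$. It can therefore be carried out in $\Hh_{<\varepsilon_0}$, as can the inductions below.

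\begin{lemma}\label{lem:weights}\hfill
\begin{enumeratei}
\item If $\alpha\le\beta<\Lambda_k$, then $X_k^\alpha\subseteq X_k^\beta$.
\item If $j<k$, then $X_k^\alpha\subseteq X_j^{\omega_{k-j}(\alpha)}$.
\item If $A\in X_k^\alpha$, then $\neg A\notin X_k^\beta$ for all $\beta<\Lambda_k$.
\item Membership in $X_k^\alpha$ is unaffected by exchanging closed terms of equal value. An instance of an arithmetical formula is in $X_k^\alpha$ iff it is true.
\end{enumeratei}
\end{lemma}

\begin{proof}
All claims follow by induction along the recursion. In (i), the case of a conditional uses (i) at lower levels. In (ii), the cases of $\T t$ and $\neg\T t$ use that $\omega_{k-j}$ is strictly increasing, and the case of a conditional uses $\omega_{j-i}(\omega_{k-j}(\alpha))=\omega_{k-i}(\alpha)$. In (iii) we may take $\alpha=\beta$ by (i). If $\T t$ and $\neg\T t$ were both in $X_k^\alpha$, then by (i) some earlier $X_k^\gamma$ would contain a sentence and its negation. The case of a conditional is trivial, and the others reduce to shorter sentences. Claim (iv) is proved as in Lemma \ref{lem:sound}.
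\end{proof}

\begin{proposition}\label{prop:ub}
$\Hh_{<\varepsilon_0}$ proves every arithmetical theorem of $\nkf$.
\end{proposition}

\begin{proof}
Let $N$ be the number of lines of a given proof. Call a formula \emph{$k$-good} if there is one $\alpha<\Lambda_k$ such that all its closed numerical instances are in $X_k^\alpha$. By Lemma \ref{lem:weights}(ii), a $k$-good formula is $j$-good for $j<k$. We first show that all axioms are $N$-good. For the arithmetical ones this is Lemma \ref{lem:weights}(iv).

For a logical axiom or induction axiom of the form $A\ra B$, it suffices to show $A\le_j^1B$ for all $j<N$. If no further $\ra$ is displayed, we even have $A\le_j^0B$, as in Lemma \ref{lem:sound}. Otherwise the consequent is a conditional, and only the first half of the definition of $\le_j^1$ needs checking. So let the antecedent be in $X_j^\gamma$, let $i<j$, and put $\delta:=\omega_{j-i}(\gamma)$.
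\begin{itemize}
\item For $A\ra(B\ra A)$, Lemma \ref{lem:weights} gives $A\in X_i^{\gamma'+\delta}$ and $\neg A\notin X_i^{\gamma'}$ for all $\gamma'<\Lambda_i$. So $B\le_i^\delta A$, and the consequent is in $X_j^\gamma$.
\item For (A3)--(A6), the infimum and supremum properties hold for $\le_i^\delta$ with no change of $\delta$. Again the consequent is in $X_j^\gamma$.
\item For (A2) and (IND), a chain of $n$ steps $\le_i^\delta$ gives one step $\le_i^{\delta\cdot n}$. By \eqref{eq:ord} it gives one step $\le_i^{\omega_{j-i}(\gamma+1)}$, whatever $n$ is. So the consequent is in $X_j^{\gamma+1}$.
\end{itemize}

For the truth axioms, write $A\approx^\delta B$ if $A\le_j^\delta B$ and $B\le_j^\delta A$ for all $j<N$. We have $\T t\approx^1A$ if $\val(t)$ is the sentence $A$, and $\T t\approx^0\bot$ if it is not a sentence. The relation $\approx^1$ is clearly preserved by $\neg,\wedge,\forall$. It is also preserved by $\ra$. Indeed, let $A\approx^1A'$ and $B\approx^1B'$, and let $A\ra B\in X_j^\gamma$. With $i$ and $\delta\ge1$ as above, we have $A'\le_i^\delta A\le_i^\delta B\le_i^\delta B'$, so $A'\ra B'\in X_j^{\gamma+1}$. It follows that the two sides of the biconditional in a truth axiom are related by $\approx^2$ whenever its antecedent is true. Since $\omega_{N-j}(1)\ge\omega$, all instances of the truth axioms are in $X_N^1$.

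Adjunction, generalization and contraposition preserve $k$-goodness. If $k\ge1$ and both $A$ and $A\ra B$ are in $X_k^\alpha$, then $A\in X_{k-1}^{\omega^\alpha}$ and so $B\in X_{k-1}^{\omega^\alpha\cdot2}$. Thus modus ponens leads from $k$-good premisses to a $(k-1)$-good conclusion. Hence $\Hh_{<\varepsilon_0}$ proves that each line of the given proof is $0$-good. If the last line is arithmetical, it follows by Lemma \ref{lem:weights}(iv).
\end{proof}

\begin{corollary}\label{cor:kf}
$\nkf$ and $\kf$ have the same arithmetical theorems.
\end{corollary}

\section{Linear extensions}

\subsection{$\lkf$ and $\lkf^h$: Rules and Semantics}
The theory $\nkf$ does not express that the levels of a tower are linearly ordered. We now add an axiom that does.

\begin{definition}
$\lkf$ extends $\nkf$ by the schema
\[
\tag{Lin}(A\ra\Box B)\vee(\Box\Box B\ra A).
\]
$\lkf^h$ is a calculus of sequents $\Gamma\rhd\Delta$. Its initial sequents are $\rhd A$ for each theorem $A$ of $\lkf$, and
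\[
A\rhd A,\qquad\bot\rhd{},\qquad A,A\ra B\rhd B,\qquad A\ra B\rhd\neg B\ra\neg A.
\]
Its rules are the classical structural rules, including cut, the classical rules for $\wedge,\vee,\forall,\exists$, and the induction rule \eqref{eq:indr} with $\rhd$ in place of $\Ra$. Its theorems are the formulas $A$ such that $\rhd A$ is derivable.
\end{definition}

The schema (Lin) is a restricted form of the linearity principle $(A\ra B)\vee((A\ra B)\ra A)$ of basic logic \cite{vis81}. Over $\hype$, where $\Box B$ is equivalent to $B$, it is Dummett's axiom.

In $\lkf^h$ modus ponens may be used under hypotheses, but there is no rule leading from $A\rhd B$ to $\rhd A\ra B$. Derivable sequents are closed under substitution of terms, and $\Gamma\Ra\Delta$ in $\lkf$ implies $\Gamma\rhd\Delta$. In particular $\T$ remains transparent.

\begin{lemma}\label{lem:lin}
In any tower, \textup{(Lin)} is $\alpha$-valid for all $\alpha$.
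\end{lemma}

\begin{proof}
Suppose $A\ra\Box B\notin X_\alpha$. Since $\neg\Box B$ belongs to no level, there is $\beta<\alpha$ with $A\in X_\beta$ and $\Box B\notin X_\beta$. Let $\gamma<\alpha$. If $\Box\Box B\in X_\gamma$, then $\gamma\le\beta$, and so $A\in X_\gamma$. Moreover $\neg A\notin X_\gamma$, because $A\in X_0$. Hence $\Box\Box B\le_\gamma A$.
\end{proof}

So the sentences provable in $\lkf$ are in $X_\infty$. The calculus $\lkf^h$ is sound for $X_\infty$ as well: if $\Gamma\rhd\Delta$ is a closed instance of a derivable sequent and $\Gamma\subseteq X_\infty$, then $\Delta$ meets $X_\infty$.

\subsection{Proof-theoretic analysis}
We begin with the lower bounds, and work in $\lkf$. Suppose that a formula $D$ holds exactly at the levels below $\beta$ of a tower. Seen from above $\beta$, the formula $\Box D\ra A$ then says that $A$ holds at $\beta$, and $A\ra D$ says that it does not. The next lemma shows that $\lkf$ can reproduce this reasoning.

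\begin{lemma}\label{lem:loc}
Let $D$ be a formula of the form $\Box B$. Put $[A]:=\Box D\ra A$ and $\langle A\rangle:=A\ra D$. Write $A\sim C$ if both $A\Ra C,\Box D$ and $C\Ra A,\Box D$.
\begin{enumeratei}
\item $\Ra[A],\langle A\rangle$ and $[A],\langle A\rangle\Ra\Box D$.
\item $[A\wedge C]\sim[A]\wedge[C]$ and $[A\vee C]\sim[A]\vee[C]$. If $x$ is not free in $D$, then $[\forall xA]\sim\forall x[A]$ and $[\exists xA]\sim\exists x[A]$.
\item If\/ $\Ra A,A'$ and $A,A'\Ra D$, then $A'\Ra\langle A\rangle$ and $[A]\sim A$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(i) The first sequent is (Lin). By (A2), $[A],\langle A\rangle\Ra\Box D\ra D$, and L\"ob's principle gives the second.

(ii) The claims for $\wedge$ and $\forall$, and the right-to-left directions for $\vee$ and $\exists$, follow from (A5) and Lemma \ref{lem:seq}(iii). By (i) we have $\Ra\exists x[A],\forall x\langle A\rangle$, and hence $\Ra\exists x[A],\langle\exists xA\rangle$ by (A6). A cut with $[\exists xA],\langle\exists xA\rangle\Ra\Box D$ gives $[\exists xA]\Ra\exists x[A],\Box D$. Disjunction is treated in the same way, using (A4).

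(iii) The first claim is an instance of Lemma \ref{lem:seq}(ii). With (i) it gives $[A],A'\Ra\Box D$, and so $[A]\Ra A,\Box D$. Finally, $A\Ra[A]$ by (A1).
\end{proof}

By Lemmas \ref{lem:truth}(ii) and \ref{lem:seq}(iv), there is a formula $D(\xi)$, itself of the form $\Box B$, such that
\begin{equation}\label{eq:D}
D(\xi)\lra\Box\,\exists\eta(\eta\prec\xi\wedge D(\eta))
\end{equation}
is provable. By (A1) and Lemma \ref{lem:seq}(iii),
\begin{equation}\label{eq:mono}
D(\eta)\Ra\Box D(\eta)\qquad\text{and}\qquad\eta\prec\xi,\ \Box D(\eta)\Ra D(\xi).
\end{equation}

\begin{proposition}\label{prop:int}
Let $\alpha<\varepsilon_0$. If $C$ is an arithmetical theorem of\/ $\IDh_\alpha$, then $\lkf$ proves $C\vee D(\alpha)$.
\end{proposition}

\begin{proof}
Let $\A(X,Q,\xi,x)$ be an operator form with predicate $P$. For a formula $F(\eta,y)$, put
\begin{align*}
U_\zeta(\eta,y)&:=\eta\prec\zeta\wedge(\Box D(\eta)\ra F(\eta,y)),\\
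V_\zeta(\eta,y)&:=\neg\,\eta\prec\zeta\vee(F(\eta,y)\ra D(\eta)).
\end{align*}
Whatever $F$ is, Lemma \ref{lem:loc}(i) and \eqref{eq:mono} give
\begin{equation}\label{eq:UV}
\Ra U_\zeta(\eta,y),V_\zeta(\eta,y)\qquad\text{and}\qquad U_\zeta(\eta,y),V_\zeta(\eta,y)\Ra D(\zeta).
\end{equation}
By the \emph{components} of $\A$ we mean the formulas met in building it by $\wedge,\vee,\forall,\exists$, including $\A$ itself. For a component $G$, let $G^\sharp$ result from the replacements
\[
X(t)\mapsto F(\xi,t),\qquad Q(s,t)\mapsto U_\xi(s,t),\qquad\neg Q(s,t)\mapsto V_\xi(s,t).
\]
Use Lemma \ref{lem:truth}(ii) to choose $F(\xi,x)=\T f(\xi,x)$ so that $F(\xi,x)\lra\A^\sharp(\xi,x)$ is provable. Here $F$ occurs on both sides of conditionals, so the unrestricted T-schema is essential. Set
\[ P^+:=U_\alpha,\qquad P^-:=V_\alpha. \]
By \eqref{eq:UV}, Lemma \ref{lem:rec} applies with the sentence $D(\alpha)$.

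It remains to verify \eqref{eq:fix}. Write $A\simeq A'$ if both $\xi\prec\alpha,A\Ra A',D(\alpha)$ and $\xi\prec\alpha,A'\Ra A,D(\alpha)$. This is a congruence for $\wedge,\vee$ and for quantifiers on variables other than $\xi$. Use the notation of Lemma \ref{lem:loc} for $D=D(\xi)$. By \eqref{eq:mono}, $A\sim A'$ implies $A\simeq A'$. We claim that, for every component $G$,
\[
[G^\sharp]\simeq G(P_\xi,P_{\prec\xi})^+ .
\]
If $G$ is $X(t)$, the right-hand side is $\xi\prec\alpha\wedge[F(\xi,t)]$, and the claim is clear. If $G$ is an equation or a negated equation, Lemma \ref{lem:loc}(iii) applies. If $G$ is $Q(s,t)$, then $[U_\xi(s,t)]\sim U_\xi(s,t)$ by Lemma \ref{lem:loc}(iii) and \eqref{eq:UV}, and $U_\xi(s,t)\simeq P_{\prec\xi}(s,t)^+$ because $\prec$ is transitive. The case of $\neg Q(s,t)$ is the same with $V_\xi$. The induction steps are Lemma \ref{lem:loc}(ii).

Taking $G=\A$, we obtain
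\[
P^+(\xi,x)\simeq[F(\xi,x)]\simeq[\A^\sharp(\xi,x)]\simeq\A(P_\xi,P_{\prec\xi},\xi,x)^+ .
\]
By Lemma \ref{lem:rec}(i), therefore, $\Ra E^+,D(\alpha)$ for each axiom $E$ of the form \eqref{eq:fix}. Lemma \ref{lem:rec}(ii) and cut give $\Ra C,D(\alpha)$.
\end{proof}

The strength of our theories thus depends on the ordinals $\alpha$ for which the disjunct $D(\alpha)$ can be removed.

\begin{lemma}\label{lem:dis}
Let $n,k<\omega$.
\begin{enumeratei}
\item If an extension of $\nkf$ proves $C\vee D(n)$, then it proves $C$.
\item $\lkf^h$ derives $D(\omega^k)\rhd{}$.
\end{enumeratei}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:D} and induction on $n$, we have $D(n)\Ra\Box^{n+1}\bot$. Both $\Box^{n+1}\bot$ and $C$ imply $\Box^{n+1}C$. So $\Box^{n+1}C$ is provable, and we apply modus ponens $n+1$ times.

(ii) Modus ponens under hypotheses turns \eqref{eq:D} into
\begin{equation}\label{eq:desc}
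D(\xi)\rhd\exists\eta(\eta\prec\xi\wedge D(\eta)).
\end{equation}
In particular $D(0)\rhd{}$, so it suffices to derive $D(\xi+\omega^k)\rhd D(\xi)$. We use an external induction on $k$, noting that $D$ is monotone in $\xi$ by \eqref{eq:mono}. The case $k=0$ follows from \eqref{eq:desc} and monotonicity. Given the sequent for $k$, apply the induction rule on $m$ to the formula $D(\xi+\omega^k\cdot(n-m))$, where subtraction is truncated at $0$. This yields $D(\xi+\omega^k\cdot n)\rhd D(\xi)$, with $n$ a free variable. By \eqref{eq:desc} and monotonicity, $D(\xi+\omega^{k+1})\rhd\exists n\,D(\xi+\omega^k\cdot n)$. The sequent for $k+1$ follows.
\end{proof}

\begin{theorem}\label{thm:lin}
$\lkf$ has the same arithmetical theorems as $\IDh_{<\omega}$, and $\lkf^h$ has the same arithmetical theorems as $\IDh_{<\omega^\omega}$.
\end{theorem}

\begin{proof}
The lower bounds follow from Proposition \ref{prop:int} and Lemma \ref{lem:dis}.

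Given an $\lkf$-proof with $N$ lines, take a tower of length $N+1$ in $\IDh_{N+2}$. By Lemmas \ref{lem:sound} and \ref{lem:lin}, this theory proves that each line is $0$-valid. So it proves the last line, if that is arithmetical.

Given an $\lkf^h$-derivation of height $n$, take a tower of length $\lambda:=\omega^{n+1}$ in $\IDh_\lambda$. For each subderivation of height $i$, with conclusion $\Gamma\rhd\Delta$, we prove in $\IDh_\lambda$ that for all $\alpha<\lambda$ and all closed numerical instances,
\begin{equation}\label{eq:asym}
\text{if }\Gamma\subseteq X_{\alpha+\omega^i},\text{ then }\Delta\text{ meets }X_\alpha.
\end{equation}
Since the tower decreases, this property persists when the shift $\omega^i$ is increased. As $\lambda$ is a limit, each theorem of $\lkf$ is $\alpha$-valid for all $\alpha<\lambda$. The other initial sequents need a shift of at most $1$. Weakening, contraction and the logical rules preserve the shift.

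Suppose the premisses of a cut on $A$ have shift $\delta$, and let $\Gamma\subseteq X_{\alpha+\delta+\delta}$. Either $\Delta$ meets $X_{\alpha+\delta}\subseteq X_\alpha$, or $A\in X_{\alpha+\delta}$ and the second premiss applies. So the conclusion has shift $\delta\cdot2$. Suppose the premiss of the induction rule has shift $\delta$. The same argument shows, by formal induction on $m$ and for all $\alpha$ at once, that $\Gamma,A(0)\rhd A(\bar m),\Delta$ has shift $\delta\cdot m$. So the conclusion has shift $\delta\cdot\omega$.

This proves \eqref{eq:asym}. Hence an arithmetical theorem of $\lkf^h$ is provably in $X_0$, and so is provable in $\IDh_\lambda$.
\end{proof}

\section{Grounded extensions}

\subsection{$\lkf_\mu$ and $\lkf^h_\mu$: Rules and Semantics}
Let $\Psi(S,z)$ express $z\notin\Phi(\mathbb N\setminus S)$, written without $\ra$ and with $S$ occurring only positively. It says that every way of grounding $z$ by one of Kripke's clauses passes through a member of $S$. For example, $\Psi(S,z)$ holds of $A\wedge B$ iff $S$ holds of $A$ or of $B$. It holds of $\neg(A\wedge B)$ iff $S$ holds of both $\neg A$ and $\neg B$. It holds of $\T t$ if $S$ holds of $\val(t)$, and it never holds of a conditional.

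\begin{definition}
$\lkf_\mu$ extends $\lkf$ by the following rule, where $S$ is any formula and $z$ is not free in $\Gamma,\Delta,B$:
\[
\tag{Min}\frac{\Gamma,S(z)\Ra\Psi(S,z),\ \T z\ra\Box B,\ \Delta}{\Gamma,S(z)\Ra\T z\ra\Box B,\ \Delta}
\]
$\lkf^h_\mu$ is defined like $\lkf^h$, with initial sequents for the theorems of $\lkf_\mu$.
\end{definition}

Read classically and with $B=\bot$, the rule says the following. If every true member of $S$ can be grounded only through a member of $S$, then no member of $S$ is true. This is Burgess's minimality schema \cite{bur14}, stated for the complement of the induction predicate.

\begin{lemma}\label{lem:min}
In a minimal tower, \textup{(Min)} preserves $\alpha$-validity. Each instance of this claim is provable in $\ID_{1+\lambda}$ for the tower of Lemma \ref{lem:tower}.
\end{lemma}

\begin{proof}
Let the premiss be $\alpha$-valid and let $\beta<\alpha$. The succedent of the conclusion has a conditional as a disjunct, so its negation is not in $X_\beta$. We therefore need only check the first half of the definition of $\le_\beta$. Fix values for the variables other than $z$, and assume that $\Gamma\subseteq X_\beta$ and that $\Delta$ does not meet $X_\beta$. Put $M:=\{n\mid S(\bar n)\in X_\beta\}$. As $\Psi$ is positive in $S$ and otherwise arithmetical, the premiss tells us that for each $n\in M$,
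\begin{equation}\label{eq:unf}
n\notin\Phi(\mathbb N\setminus M)\qquad\text{or}\qquad\T\bar n\ra\Box B\in X_\beta .
\end{equation}
We must show that the second alternative always holds. For this it suffices that $X_\gamma\cap M=\varnothing$ whenever $\gamma<\beta$ and $\Box B\notin X_\gamma$.

For such $\gamma$, let $n\in\Phi_{Z_\gamma}(X_\gamma\setminus M)$. Then $n\in\Phi(\mathbb N\setminus M)$ and $n\in X_\gamma$. So both alternatives in \eqref{eq:unf} fail, and $n\notin M$. Thus the definable set $X_\gamma\setminus M$ is closed under $\Phi_{Z_\gamma}$, and by minimality it is all of $X_\gamma$.
\end{proof}

It follows that $\lkf_\mu$ and $\lkf_\mu^h$ are sound for $X_\infty$.

\subsection{Proof-theoretic analysis}

\begin{proposition}\label{prop:intmu}
Let $\alpha<\varepsilon_0$. If $C$ is an arithmetical theorem of\/ $\ID_\alpha$, then $\lkf_\mu$ proves $C\vee D(\alpha)$.
\end{proposition}

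\begin{proof}
We use the translation of Proposition \ref{prop:int}, and have only to verify \eqref{eq:least} modulo $D(\alpha)$. Let $B(x)$ be a formula of $\ID_\alpha$, whose parameters we take to be different from the bound variables of $\A$. For a component $G$ of $\A$, let $G^\flat:=G(B,P_{\prec\xi})^-$. Let $\Gamma$ consist of $\xi\prec\alpha$ and $\big(\forall x(\A(B,P_{\prec\xi},\xi,x)\supset B(x))\big)^+$. By Lemma \ref{lem:rec}(ii),
\begin{equation}\label{eq:closed}
\Gamma,\ B^-(x)\Ra\A^\flat(\xi,x),\ D(\alpha).
\end{equation}
Define
\[
S(z):=\bigvee_G\exists\vec y\,\Big(G^\flat\wedge\big(z=\corn{G^\sharp}\vee z=\corn{\neg\neg G^\sharp}\big)\Big).
\]
Here $G$ ranges over the finitely many components of $\A$, the list $\vec y$ consists of the free variables of $G$ other than $\xi$, and the codes are formed with the numerals of $\xi$ and $\vec y$. Since $f(\xi,x)=\corn{\A^\sharp(\dot\xi,\dot x)}$, we get from \eqref{eq:closed} that
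\begin{equation}\label{eq:inS}
\Gamma,\ B^-(x)\Ra S(f(\xi,x)),\ D(\alpha).
\end{equation}
We claim that
\[
\Gamma,\ S(z)\Ra\Psi(S,z),\ \T z\ra D(\xi),\ D(\alpha).
\]
Argue by cases on the disjuncts of $S$, and assume $G^\flat$. If $z=\corn{\neg\neg G^\sharp}$, then $S(\corn{G^\sharp})$ gives $\Psi(S,z)$. So let $z=\corn{G^\sharp}$.
\begin{itemize}
\item Let $G$ be an equation, a negated equation, $Q(s,t)$ or $\neg Q(s,t)$. Given $\xi\prec\alpha$, the formula $G^\flat$ implies, respectively, the opposite literal, $V_\xi(s,t)$ or $U_\xi(s,t)$. By \eqref{eq:UV} and Lemma \ref{lem:loc}(iii) we obtain $G^\sharp\ra D(\xi)$. Transparency gives $\T z\ra D(\xi)$.
\item Let $G$ be $X(t)$. Then $G^\sharp$ is $\T f(\xi,t)$ and $G^\flat$ is $B^-(t)$. So \eqref{eq:inS} gives $\Psi(S,z)$ or $D(\alpha)$.
\item Let $G$ be $G_1\wedge G_2$. Then $G^\flat$ is $G_1^\flat\vee G_2^\flat$. So $S$ holds of one of the conjuncts of $G^\sharp$, and $\Psi(S,z)$ follows. For $\forall yG_1$, likewise, $S$ holds of some numerical instance.
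\item Let $G$ be $G_1\vee G_2$. Then $G^\sharp$ is $\neg(\neg G_1^\sharp\wedge\neg G_2^\sharp)$ and $G^\flat$ is $G_1^\flat\wedge G_2^\flat$. So $S$ holds of both $\corn{\neg\neg G_1^\sharp}$ and $\corn{\neg\neg G_2^\sharp}$, and $\Psi(S,z)$ follows. For $\exists yG_1$, likewise, $S$ holds of all numerical instances of $\neg\neg G_1^\sharp$.
\end{itemize}
This proves the claim. Since $D(\xi)$ begins with $\Box$, the rule (Min) yields
\[ \Gamma,\ S(z)\Ra\T z\ra D(\xi),\ D(\alpha). \]
Substituting $f(\xi,x)$ for $z$ and using \eqref{eq:inS}, we obtain $\Gamma,B^-(x)\Ra P^-(\xi,x),D(\alpha)$. By Lemma \ref{lem:rec}(i), this gives the translation of \eqref{eq:least} modulo $D(\alpha)$.
\end{proof}

\begin{theorem}\label{thm:mu}
$\lkf_\mu$ has the same arithmetical theorems as $\ID_{<\omega}$, and $\lkf^h_\mu$ has the same arithmetical theorems as $\ID_{<\omega^\omega}$.
\end{theorem}

\begin{proof}
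The lower bounds follow from Proposition \ref{prop:intmu} and Lemma \ref{lem:dis}. For the upper bounds, repeat the proof of Theorem \ref{thm:lin} in $\ID_{N+2}$ and $\ID_\lambda$. There the towers are minimal, so Lemma \ref{lem:min} covers the additional rule.
\end{proof}

Theorem \ref{thm:main} now follows from Lemma \ref{lem:truth}(i), Corollary \ref{cor:kf}, Theorems \ref{thm:lin} and \ref{thm:mu}, the facts recalled in \S\ref{sec:class}, and the soundness of all five theories for $X_\infty$.

\begin{remark}
The lower bounds use the axioms (T1)--(T7) only through Lemma \ref{lem:truth}(i). So Theorem \ref{thm:main} remains true if these axioms are replaced by the uniform T-schema $\T\corn{A(\dot{\vec x})}\lra A(\vec x)$.
\end{remark}

\section{Transparency and its Price}

The argument from proof-theoretic strength compares $\pkf$ with $\kf$ and attributes the difference to transparency. Theorem \ref{thm:main} shows that transparency need not cost any strength. The restriction on the truth axioms of $\kfl$ can be dropped if the conditional is weakened, and no arithmetical theorem is lost. Once (Lin) is accepted, the comparison is reversed. A classical Kripkean truth predicate describes one fixed point. A transparent predicate that applies to conditionals describes a hierarchy of them, and $\lkf^h$ exceeds the Feferman--Sch\"utte bound on the basis of logic, induction and disquotation alone.

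There is a price, and it concerns the conditional. No negated conditional belongs to $X_\infty$, so our theories prove none. Nor does $\ra$ collapse into $\supset$ over arithmetic, as it does in $\hype$. For arithmetical $A$ and $B$, the formula $A\ra B$ is provable iff $A\supset B$ is, and the two are interderivable in $\lkf^h$. But the agreement stops at nested conditionals. By L\"ob's principle, any extension of $\nkf$ that proves $(\top\ra\bot)\ra\bot$ is trivial. The principle that drives the lower bounds of the last two sections is thus also the one that blocks full classical recapture for $\ra$.

We have not determined the strength of hypothetical reasoning or of (Min) in the absence of (Lin). We also leave open whether a natural conditional that is fully classical on the truth-free language, such as that of \cite{fie08}, can yield comparable strength by logical means alone.

\end{document}
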